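\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Four points and the parabolic dichotomies]{Four points and the failure of the parabolic dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arosio, Bracci and Gaussier disproved the parabolic dichotomies in the ball $\B^2$ by realizing $\B^2$ as an absorbing domain of $\D\times\Ha$. They also showed that a Gromov hyperbolic domain of $\D\times\Ha$ can contain the product of a large disc and a half-strip only if the half-strip is thin. We give short, self-contained proofs of both results. The obstruction follows from a single application of Gromov's condition to four explicit points, with no quasi-geodesics. The dynamical properties of the counterexample follow from one triangle inequality, with no appeal to the general theory of canonical models. We then improve the logarithmic rate in the obstruction to a power rate, which is optimal for the ball.
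\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Two dichotomies that fail in the ball}
Write $k_X$ for the Kobayashi distance of a complex manifold $X$. Consider a holomorphic self-map $f$ of the unit ball $\B^q\subset\C^q$ without fixed points. Its orbits share a limit $\xi\in\partial\B^q$, the Denjoy--Wolff point, and $f$ is {\sl parabolic} when
\[
\liminf_{p\to\xi}\frac{1-\|f(p)\|}{1-\|p\|}=1.
\]
The {\sl step} of $f$ at $p$ is the limit of the non-increasing sequence $k_{\B^q}(f^n(p),f^{n+1}(p))$. By the work of Pommerenke \cite{P} and of Baker and Pommerenke \cite{BP}, the step of a parabolic self-map of the unit disc $\D$ vanishes everywhere or nowhere. Poggi-Corradini \cite{PC} asked whether this {\sl step dichotomy} persists for $q>1$.

A second question concerns the models introduced in \cite{AB,A}. Let $\tau$ be an automorphism of $\B^d$, and let $\ell\colon\B^q\to\B^d$ be holomorphic, with $\ell\circ f=\tau\circ\ell$ and $\bigcup_{n\geq0}\tau^{-n}(\ell(\B^q))=\B^d$. The triple $(\B^d,\ell,\tau)$ is a {\sl canonical model} of $f$ if it is universal in the following sense. Whenever $\psi$ is an automorphism of a Kobayashi hyperbolic manifold $Z$ and $h\colon\B^q\to Z$ is holomorphic with $h\circ f=\psi\circ h$, there is a holomorphic $\eta\colon\B^d\to Z$ with $h=\eta\circ\ell$ and $\eta\circ\tau=\psi\circ\eta$. Arosio and Bracci \cite{AB} asked whether, for parabolic $f$, either $d=0$ or $\tau$ is parabolic. This is the {\sl model dichotomy}.

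Arosio, Bracci and Gaussier \cite{ABG} answered both questions in the negative. Their paper rests on two theorems about domains in the bidisc, an obstruction and an example. Our purpose is to give simpler proofs of both, in full.

\subsection{Large products inside domains of the bidisc}
We keep the notation of \cite{ABG}: $\Ha$ is the right half-plane, $\D_r$ is the disc $\{|\zeta|<r\}$, and
\[
S_{R,M}:=\{y\in\C:\Re y>M,\ |\Im y|<R\},\qquad R>0,\ M\geq0.
\]
For a domain $\Omega\subset\D\times\Ha$ and $0<r<1$, put
\[
\sigma(r):=\sup\left\{R/M:\ \D_r\times S_{R,M}\subset\Omega\right\},
\]
with the conventions $R/0=+\infty$ and $\sup\emptyset=0$. The obstruction reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{ABG}}]\label{main}
No complete Kobayashi hyperbolic domain $\Omega\subset\D\times\Ha$ satisfying
\[
\limsup_{r\to1}\sigma(r)|\log(1-r)|=+\infty
\]
is Gromov hyperbolic for the distance $k_\Omega$.
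\end{theorem}

The proof in \cite{ABG}, which is the only earlier one we know, compares the hyperbolic metrics of a half-strip and a strip, uses this to construct a family of $(2,0)$-quasi-geodesics, and then tests the slimness of a sequence of triangles built from them. We dispense with all three stages. We place four points in the shape of a cross inside $\D_r\times S_{R,M}$ and apply Gromov's inequality once (Proposition~\ref{Prop:four}).

Testing four points is a known way to disprove Gromov hyperbolicity of the Kobayashi distance. Nikolov, Thomas and Trybu\l a \cite{NTT} use it for products and for convex domains, and Edigarian \cite[Section 8]{E} uses a cross of the same shape in a finite type domain of $\C^3$. What is particular to our argument is the size of the cross. The horizontal arm ends at $\pm r^2$, where the distances of $\D_r$ and $\D$ differ by a bounded {\sl additive} error, and the vertical arm is scaled to match it. The leading terms in Gromov's inequality then cancel, and the remainder is the desired estimate.

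We turn to the example. A domain of $\D\times\Ha$ that is forward invariant under a self-map $g$ of $\D\times\Ha$ is {\sl absorbing} if it meets every orbit of $g$. Square roots below are principal branches.

\begin{theorem}[{\cite[Theorem 1.4]{ABG}}]\label{Thm:example}
Set
\[
\v(z,w):=\left(\frac{w}{\sqrt{2(1-z)}},\frac{1+z}{1-z}\right),\qquad \Omega:=\v(\B^2).
\]
Then $\v$ embeds $\B^2$ in $\D\times\Ha$, and $\sigma(r)=\sqrt{r^{-4}-1}$. For each $\theta\in\R$, the domain $\Omega$ is forward invariant and absorbing for $g(\zeta,y):=(e^{i\theta}\zeta,y+1)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.5]{ABG}}]\label{Cor:example}
Let $\theta\in\R$, and let $\ell$ be the first component of $\v$. The univalent self-map
\[
f(z,w):=\left(\frac{1+z}{3-z},\frac{\sqrt2\,e^{i\theta}w}{\sqrt{3-z}}\right)
\]
of $\B^2$ is parabolic, and $(\D,\ell,\zeta\mapsto e^{i\theta}\zeta)$ is a canonical model of it. When $\theta\notin2\pi\Z$, the step of $f$ vanishes exactly on $\{w=0\}$.
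\end{corollary}

The map $\v$ and the inequality describing $\Omega$ are taken from \cite{ABG}. The original verification is already fairly short, so the saving here is smaller. We replace its monotonicity argument, and its study of inscribed sectors and hyperbolas, by the single inequality \eqref{Eq:key}. We also prove the corollary directly, where \cite{ABG} invokes the general results of \cite{AB,A}.

Theorem~\ref{main} gives logarithmic decay of $\sigma$ for Gromov hyperbolic domains, whereas $\sigma(r)\sim2\sqrt{1-r}$ in the example. Our last result, which is not needed for the previous ones, closes this gap for the ball. The constant $\delta$ is that of Definition~\ref{Def:hyp}.

\begin{theorem}\label{Thm:sharp}
Let $\Omega\subset\D\times\Ha$ be a domain such that $(\Omega,k_\Omega)$ is $\delta$-hyperbolic, $\delta>0$. Then
\[
\sigma(r)=O\left((1-r)^{\frac{\log2}{2\delta}}\right)\quad\text{as }r\to1.
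\]
If $\Omega$ is biholomorphic to $\B^2$, then $\sigma(r)=O(\sqrt{1-r})$, and the exponent $1/2$ is optimal.
\end{theorem}

In a similar spirit, Zimmer \cite{Z} derives power-type boundary estimates from Gromov hyperbolicity for convex domains. See also \cite{LQWZ} for the relation between hyperbolicity constants and boundary type.

\section{A four-point obstruction to Gromov hyperbolicity}
This section contains the proof of Theorem~\ref{main}. Our normalization is
\[
k_\D(0,r)=\frac12\log\frac{1+r}{1-r},\qquad k_\Ha(x,x')=\frac12\left|\log\frac{x'}{x}\right|\qquad(0<r<1,\ x,x'>0).
\]

\begin{definition}\label{Def:hyp}
A metric space $(X,d)$ is {\sl $\delta$-hyperbolic} if any four points satisfy
\begin{equation}\label{Eq:four}
d(x,y)+d(z,o)\leq\max\{d(x,z)+d(y,o),\ d(y,z)+d(x,o)\}+2\delta.
\end{equation}
In terms of the Gromov product $(x|y)_o:=\frac12(d(x,o)+d(y,o)-d(x,y))$, this inequality is
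\begin{equation}\label{Eq:product}
(x|y)_o\geq\min\{(x|z)_o,(z|y)_o\}-\delta.
\end{equation}
The space is {\sl Gromov hyperbolic} if it is $\delta$-hyperbolic for some $\delta\geq0$.
\end{definition}

\begin{remark}
For geodesic spaces, and hence for complete Kobayashi hyperbolic domains, this is equivalent to the definition by slim triangles \cite[Chapter III.H.1]{BH}. The definition in \cite{ABG} asks for slim quasi-geodesic triangles, so in particular for slim geodesic triangles. We recall the textbook proof that this implies \eqref{Eq:product}. If geodesic triangles are $G$-slim, then by connectedness some $u\in[x,y]$ is within $G$ of both $[o,x]$ and $[o,y]$. Adding $d(o,u)+d(u,x)\leq d(o,x)+2G$ to the same inequality for $y$ gives $d(o,u)\leq(x|y)_o+2G$. Also, $u$ is within $G$ of some $u'\in[x,z]\cup[z,y]$, and the triangle inequality gives $\min\{(x|z)_o,(z|y)_o\}\leq d(o,u')$. So $\delta=3G$ works.
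\end{remark}

\begin{proposition}\label{Prop:four}
Let $\Omega$ be a domain with $\D_r\times S_{R,M}\subset\Omega\subset\D\times\Ha$, where $0<r<1$. If $(\Omega,k_\Omega)$ is $\delta$-hyperbolic, then
\[
R\,|\log(1-r)|\leq4e^{4\delta}(M+R).
\]
\end{proposition}

\begin{proof}
Put $a:=M+R$ and $T:=k_\D(0,r)$. The half-strip $S_{R,M}$ contains the disc of radius $R$ centered at any real $x\geq a$, so its hyperbolic density on $[a,+\infty)$ is at most $1/R$. The Kobayashi distance of a bidisc is the maximum of the distances of its factors. Hence the two inclusions give, for $\zeta,\zeta'\in\D_r$ and real $x,x'\geq a$,
\begin{equation}\label{Eq:sandwich}
\begin{split}
\max\{k_\D(\zeta,\zeta'),k_\Ha(x,x')\}&\leq k_\Omega((\zeta,x),(\zeta',x'))\\
&\leq\max\{k_{\D_r}(\zeta,\zeta'),|x-x'|/R\}.
\end{split}
\end{equation}
By scaling, and because $(1+r)^2\leq2(1+r^2)$,
\begin{equation}\label{Eq:square}
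k_{\D_r}(0,\pm r^2)=T,\qquad k_\D(0,\pm r^2)=T-\frac12\log\frac{(1+r)^2}{1+r^2}\geq T-\frac12\log2.
\end{equation}
Now take the four points
\[
p_\pm:=(\pm r^2,\,a+RT),\qquad q_-:=(0,\,a),\qquad q_+:=(0,\,a+2RT).
\]
By \eqref{Eq:sandwich} and \eqref{Eq:square}, each of the four distances from a point $p_\pm$ to a point $q_\pm$ is at most $T$, while
\[
k_\Omega(p_-,p_+)\geq2T-\log2,\qquad k_\Omega(q_-,q_+)\geq\frac12\log\left(1+\frac{2RT}{a}\right).
\]
Thus \eqref{Eq:four} yields
\[
2T-\log2+\frac12\log\left(1+\frac{2RT}{a}\right)\leq2T+2\delta,
\]
so $2RT\leq4e^{4\delta}a$. Since $2T\geq|\log(1-r)|$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(\Omega,k_\Omega)$ is $\delta$-hyperbolic, and put $K:=4e^{4\delta}$. By Proposition~\ref{Prop:four}, $R(|\log(1-r)|-K)\leq KM$ whenever $\D_r\times S_{R,M}\subset\Omega$. Therefore $\sigma(r)\leq K/(|\log(1-r)|-K)$ for $r$ close to $1$, and
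\[
\limsup_{r\to1}\sigma(r)|\log(1-r)|\leq K<+\infty.\qedhere
\]
\end{proof}

\section{Verification of the counterexample}
\begin{proof}[Proof of Theorem~\ref{Thm:example}]
The map $\v$ is a biholomorphism from $\D\times\C$ onto $\C\times\Ha$. Let
\[
\rho(\zeta,y):=\Re y-|\zeta|^2|1+y|.
\]
For $y=\frac{1+z}{1-z}$ we have $\Re y=\frac{1-|z|^2}{|1-z|^2}$ and $|1+y|=\frac2{|1-z|}$, whence
\begin{equation}\label{Eq:rho}
\rho(\v(z,w))=\frac{1-|z|^2-|w|^2}{|1-z|^2}.
\end{equation}
Since $\rho>0$ forces $\Re y>0$ and $|\zeta|<1$, we get $\Omega=\{\rho>0\}\subset\D\times\Ha$. For $t\geq0$, the triangle inequality $|1+y+t|\leq|1+y|+t$ gives
\begin{equation}\label{Eq:key}
\rho(e^{i\theta}\zeta,y+t)\geq\rho(\zeta,y)+t(1-|\zeta|^2).
\end{equation}
So $\rho$ increases to $+\infty$ along every orbit of $g$ in $\D\times\C$. This proves forward invariance and absorption at once.

Next, $\D_r\times S_{R,M}\subset\Omega$ if and only if $\rho(r,M+iR)\geq0$. Necessity follows by continuity. Conversely, this condition gives $\rho(\zeta,M+iv)>0$ for $|\zeta|<r$ and $|v|<R$, and \eqref{Eq:key} with $\theta=0$ gives the inclusion. The condition says that $M>0$ and
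\[
(R/M)^2\leq r^{-4}-(1+1/M)^2.
\]
Letting $M\to+\infty$, we obtain $\sigma(r)=\sqrt{r^{-4}-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:example}]
The first component $f_1$ of $f$ satisfies $1-f_1=2(1-z)/(3-z)$, from which $\v\circ f=g\circ\v$. So $f=\v^{-1}\circ g\circ\v$ is a univalent self-map of $\B^2$ without fixed points, and $\ell\circ f=e^{i\theta}\ell$.

{\sl Parabolicity.} The Denjoy--Wolff point is $(1,0)$, since $f^n(0,0)=(\frac n{n+2},0)$. For $p=(z,w)\in\B^2$, \eqref{Eq:rho} and \eqref{Eq:key} give
\[
\frac{1-\|f(p)\|^2}{1-\|p\|^2}\geq\frac{|1-f_1(p)|^2}{|1-z|^2}=\frac4{|3-z|^2}.
\]
Hence the lower limit of $(1-\|f(p)\|)/(1-\|p\|)$ at $(1,0)$ is at least $1$. At $p=(x,0)$ with $0<x<1$ this quotient equals $2/(3-x)$, so the lower limit is exactly $1$.

{\sl The step.} Let $\theta\notin2\pi\Z$ and $(\zeta,y)=\v(z,w)$. If $w\neq0$, then $\zeta\neq0$, and applying $\ell$ shows that the step is at least $k_\D(\zeta,e^{i\theta}\zeta)>0$. If $w=0$, the $g$-orbit of $(\zeta,y)$ lies in $\{0\}\times\Ha\subset\Omega$, so the step is at most $\lim_nk_\Ha(y+n,y+n+1)=0$.

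{\sl The model.} By \eqref{Eq:key}, the open sets $g^{-n}(\Omega)$ increase to $\D\times\C$, and $\ell(\B^2)=\D$. Let $Z$, $\psi$ and $h$ be as in the definition of a canonical model. We extend $h\circ\v^{-1}$ along orbits in the usual way (cf.\ \cite{AB}). The maps $\psi^{-n}\circ h\circ\v^{-1}\circ g^n$, defined on $g^{-n}(\Omega)$, agree on overlaps, and so define a holomorphic map $\D\times\C\to Z$. Every holomorphic map $\C\to Z$ is constant, so this extension has the form $(\zeta,y)\mapsto\eta(\zeta)$. Thus $h=\eta\circ\ell$. Finally, $h\circ f=\psi\circ h$ and $\ell(\B^2)=\D$ give $\eta(e^{i\theta}\zeta)=\psi(\eta(\zeta))$ on $\D$.
\end{proof}

\section{A sharp rate of decay}
To prove Theorem~\ref{Thm:sharp} we replace the four points by a chain. In a $\delta$-hyperbolic space, repeated bisection and \eqref{Eq:product} give the classical inequality of Gromov \cite{G}:
\begin{equation}\label{Eq:chain}
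(x_0|x_{2^m})_o\geq\min_{0\leq j<2^m}(x_j|x_{j+1})_o-m\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
Let $\D_r\times S_{R,M}\subset\Omega$. As before, put $a:=M+R$ and $T:=k_\D(0,r)$. Set
\[
c:=\tfrac12\log2,\qquad b:=16e^{8\delta}a,\qquad o:=(0,a),\qquad q:=(0,b),
\]
and write $p_\pm(x):=(\pm r^2,x)$ for $x\geq a$. Since $k_\Ha(a,b)=4c+4\delta$, the estimates \eqref{Eq:sandwich} and \eqref{Eq:square} give
\begin{align*}
(p_-(a)|p_+(a))_o&\leq\tfrac12\big(2T-2(T-c)\big)=c,\\
(p_\pm(b)|q)_o&\geq\tfrac12\big((T-c)+(4c+4\delta)-T\big)>c+2\delta,\\
(p_\pm(x)|p_\pm(x'))_o&\geq T-c-\tfrac12\qquad\text{if }|x-x'|\leq R,
\end{align*}
where the two signs in the last line agree. Choose the integer $m\geq1$ with $2^{m-1}<b/R\leq2^m$, and divide $[a,b]$ into $2^m$ equal intervals. By the last line and \eqref{Eq:chain},
\[
(p_\pm(a)|p_\pm(b))_o\geq T-c-\tfrac12-m\delta.
\]
Now apply \eqref{Eq:chain} to the five points $p_-(a),p_-(b),q,p_+(b),p_+(a)$. One of the four consecutive Gromov products must be at most $c+2\delta$, and it cannot be either of the two involving $q$. Therefore
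\[
T\leq2c+\tfrac12+(m+2)\delta.
\]
Since $2T\geq|\log(1-r)|$, there is a constant $C$, depending only on $\delta$, such that
\[
\frac R{M+R}<32e^{8\delta}\,2^{-m}\leq C\,2^{-T/\delta}\leq C(1-r)^{\frac{\log2}{2\delta}}.
\]
For $r$ close to $1$ the right-hand side is less than $1/2$. Then $R<M$, so $R/M\leq2R/(M+R)$, and the first assertion follows.

With our normalization, $(\B^2,k_{\B^2})$ is the complex hyperbolic plane with sectional curvatures in $[-4,-1]$, and it is a CAT$(-1)$ space \cite[Chapter II.10]{BH}. By a result of Nica and \v Spakula \cite[Theorems 4.2 and 5.1]{NS}, every CAT$(-1)$ space satisfies \eqref{Eq:four} with $\delta=\log2$. This gives the exponent $1/2$ for every $\Omega$ biholomorphic to $\B^2$. It cannot be improved, because the domain of Theorem~\ref{Thm:example} has $\sigma(r)\sim2\sqrt{1-r}$.
\end{proof}

\end{document}
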